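\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\mH{\mathbb{H}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the small order limit for\\ fractional Lane--Emden problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hern\'andez-Santamar\'ia and Salda\~na proved that, as $s\to0^+$, least-energy solutions of subcritical Lane--Emden problems for $(-\Delta)^s$ converge along a subsequence to a least-energy solution of an equation for the logarithmic Laplacian. We give a short proof of their theorem in full generality. Compactness and nontriviality of the limit both follow from one application of the Hausdorff--Young and H\"older inequalities. No sharp Sobolev or logarithmic Sobolev inequality is used, and the solvability of the limiting problem is obtained as a consequence.
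\end{abstract}

\noindent{\bf 2020 MSC:} 35B40, 35R11, 35S15.

\noindent{\bf Keywords:} logarithmic Laplacian, least-energy solution, Nehari manifold, Hausdorff--Young inequality.

\section{Introduction}

In several nonlocal models the order of the diffusion is a parameter to be optimized, and the best value may lie close to zero. This happens, for example, for dispersal strategies in population dynamics \cite{PV18} and in image denoising \cite{AB17}. One would therefore like to know what becomes of a nonlinear fractional equation when its order vanishes. The basic example is
\begin{align}\label{Ps}
(-\Delta)^s u=|u|^{p-2}u\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega,
\end{align}
where $\Omega\subset\R^N$ is bounded, $s\in(0,\frac14)$, and $2<p<2^*_s:=\frac{2N}{N-2s}$.

As $s\to0^+$, the exponent $p$ is forced to tend to $2$ and the equation degenerates to $u=u$, so the limit is decided by the terms of order $s$. If $p=2+\mu s+o(s)$, these terms give
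\begin{align}\label{P0}
L_\Delta u=\mu\, u\ln|u|\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega.
\end{align}
Here $L_\Delta$ is the logarithmic Laplacian of Chen and Weth \cite{CW19}, whose symbol is $\ln(|\xi|^2)$. Hern\'andez-Santamar\'ia and Salda\~na justified this formal computation in \cite[Theorem 1.1]{HS22}, and our purpose is to give a simpler proof of their result. The spaces, the energies $J_k$ and $J_0$, and the notions of solution are recalled in Section~\ref{sec:def}.

\begin{theorem}\label{main}
Let $N\ge1$ and let $\Omega\subset\R^N$ be open and bounded with Lipschitz boundary. Let $s_k\in(0,\frac14)$ and $p_k\in(2,2^*_{s_k})$ satisfy
\begin{align}\label{hyp}
s_k\to0\qquad\text{and}\qquad\frac{p_k-2}{s_k}\to\mu\in\Big(0,\frac4N\Big),
\end{align}
and let $u_k\in\cH^{s_k}_0(\Omega)$ be a least-energy solution of \eqref{Ps} with $(s,p)=(s_k,p_k)$. Then a subsequence of $(u_k)$ converges in $L^2(\R^N)$ to a least-energy solution $u_0\in\mH(\Omega)\setminus\{0\}$ of \eqref{P0}. Along the whole sequence,
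\begin{align}\label{energies}
\lim_{k\to\infty}\frac{J_k(u_k)}{s_k}=J_0(u_0)>0\qquad\text{and}\qquad\lim_{k\to\infty}\|u_k\|_{s_k}=|u_0|_2 .
\end{align}
\end{theorem}

In \cite{HS22} one has $p_k=p(s_k)$, where $p\in C^1([0,\frac14])$, $2<p(s)<2^*_s$ on $(0,\frac14)$, and $p'(0)\notin\{0,\frac4N\}$. These conditions force $p(0)=2$ and $0<p'(0)<\frac4N$, so \eqref{hyp} holds with $\mu=p'(0)$.

There are two difficulties. The first is to bound $(u_k)$ in $\mH(\Omega)$ and to keep it away from zero. In \cite{HS22} the bound comes from differentiating the sharp fractional Sobolev inequality with respect to the order and integrating over all orders between $0$ and $s_k$; nontriviality is a separate argument. We obtain both from the single inequality \eqref{key} below. It rests on the textbook proof of the subcritical Sobolev embedding by the Hausdorff--Young and H\"older inequalities. Under \eqref{hyp}, that proof already gives a constant of size $1+O(s_k)$, and no more precision is needed.

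The second difficulty is to show that the limit has least energy. In \cite{HS22} the limit is compared with a minimizer for \eqref{P0} constructed beforehand. That construction uses Beckner's sharp logarithmic Sobolev inequality \cite{B95}, the $C^1$ regularity of $J_0$, and Ekeland's principle. We need none of these. Letting $k\to\infty$ in the minimality of $u_k$ gives
\begin{align}\label{LS}
\mu\int_\Omega v^2\ln|v|\,dx\le\cE_L(v,v)+\mu|v|_2^2\ln\frac{|v|_2}{|u_0|_2}\qquad\text{for all }v\in\mH(\Omega),
\end{align}
where $\cE_L$ is the bilinear form of $L_\Delta$. This inequality supplies the integrability required in the weak formulation of \eqref{P0}, and on the Nehari manifold it says exactly that $u_0$ has least energy. In particular, the existence statement in \cite[Theorem 1.2]{HS22} becomes a by-product.

\begin{corollary}\label{cor}
For $\Omega$ as in Theorem~\ref{main} and any $\mu\in(0,\frac4N)$, problem \eqref{P0} admits a least-energy solution.
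\end{corollary}

We now turn to related work. Small order limits of Dirichlet eigenfunctions are studied in \cite{CW19,FJW22}, and sublinear problems in \cite{AS23}. Theorem~\ref{main} is extended to weighted equations in \cite{AGV25}, again by means of the sharp logarithmic Sobolev inequality. It has analogues for the logarithmic Schr\"odinger operator \cite{CCH25} and for the logarithmic $p$-Laplacian \cite{AGHV25}.

The work closest to ours in method is the recent preprint of Prajapati, Rai, and Goel \cite{PRG26}. For $p=2+\mu s$, they consider minimizers with prescribed $L^2$-norm, which solve \eqref{Ps} with an additional Lagrange multiplier term, and prove convergence even in the norm of $\mH(\Omega)$. They use inequality \eqref{convex} below and a Gagliardo--Nirenberg inequality with constant $1+O(s)$, the counterpart of our \eqref{GN}. They derive the latter from the sharp Sobolev inequality. They also use the compactness of minimizing sequences for the limiting problem, obtained from Beckner's inequality and a Brezis--Lieb splitting.

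Three elementary steps of our proof follow \cite{HS22}: the passage to the limit against test functions, the projection of a test function onto the Nehari manifold, and the use of Fatou's lemma to extend a logarithmic inequality by density (see Lemma 5.4, Lemma 4.2, and Proposition 3.8 there). We prove them in full, and no result of \cite{HS22} or \cite{PRG26} is assumed. The idea of extracting logarithmic information from the Hausdorff--Young inequality near the exponent $2$ goes back to Hirschman \cite{H57}.

\medskip

Section~\ref{sec:def} fixes the notation and lists the results that we quote. Section~\ref{sec:aux} contains a first order expansion, and Section~\ref{sec:bounds} the uniform estimates. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{sec:conv}, and we end with two remarks in Section~\ref{sec:rmk}.

\section{Definitions and notation}\label{sec:def}

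From now on, $\Omega$, $s_k$, $p_k$, and $\mu$ are as in Theorem~\ref{main}. Functions on $\Omega$ are real-valued and extended by zero, and $|\cdot|_q$ is the norm of $L^q(\R^N)$. Expressions such as $a\ln|a|$ are set to $0$ at $a=0$. We write $\widehat u(\xi)=(2\pi)^{-N/2}\int_{\R^N}e^{-ix\cdot\xi}u(x)\,dx$. The classical Hausdorff--Young inequality \cite[Chapter V]{SW71}, applied to the inverse transform, gives
\begin{align}\label{HY}
|u|_q\le|\widehat u|_{q'}\qquad\text{for }u\in L^2(\R^N),\quad 2\le q<\infty,\quad \tfrac1q+\tfrac1{q'}=1 .
\end{align}
For $u\in L^2(\Omega)$ we have $|\widehat u|_\infty^2\le|u|_1^2\le|\Omega||u|_2^2$, and hence
\begin{align}\label{low}
\int_{\{|\xi|<1\}}\big|\ln(|\xi|^2)\big|\,|\widehat u|^2\,d\xi\le K|u|_2^2,\qquad K:=|\Omega|\int_{\{|\xi|<1\}}\big|\ln(|\xi|^2)\big|\,d\xi<\infty .
\end{align}

\subsection{The fractional problem}

Let $\cH^s_0(\Omega)$ consist of the functions in $H^s(\R^N)$ that vanish outside $\Omega$, and set
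\begin{align*}
\cE_s(u,v):=\int_{\R^N}|\xi|^{2s}\,\widehat u\,\overline{\widehat v}\,d\xi,\qquad\|u\|_s^2:=\cE_s(u,u).
\end{align*}
A function $u\in\cH^s_0(\Omega)$ solves \eqref{Ps} if $\cE_s(u,v)=\int_\Omega|u|^{p-2}uv\,dx$ for all $v\in\cH^s_0(\Omega)$. For $(s,p)=(s_k,p_k)$, the energy and the Nehari manifold are
\begin{align*}
J_k(u):=\frac12\|u\|_{s_k}^2-\frac1{p_k}|u|_{p_k}^{p_k},\qquad
\cN_k:=\big\{u\in\cH^{s_k}_0(\Omega)\setminus\{0\}:\ \|u\|_{s_k}^2=|u|_{p_k}^{p_k}\big\}.
\end{align*}
A \emph{least-energy solution} is a solution in $\cN_k$ that minimizes $J_k$ on $\cN_k$. It also minimizes $\|\cdot\|_{s_k}$ on $\cN_k$, because
\begin{align}\label{Jk}
J_k(u)=\frac{p_k-2}{2p_k}\,\|u\|_{s_k}^2\qquad\text{for }u\in\cN_k .
\end{align}

\subsection{The logarithmic problem}

Let $c_N:=\pi^{-N/2}\Gamma(\frac N2)$ and $\rho_N:=2\ln2+\frac{\Gamma'}{\Gamma}(\frac N2)+\Gamma'(1)$, as in \cite[Theorem 1.1]{CW19}, and put
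\begin{align*}
\cE(u,v)&:=\frac{c_N}2\iint_{\{|x-y|\le1\}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^N}\,dx\,dy,\\
\cE_L(u,v)&:=\cE(u,v)-c_N\iint_{\{|x-y|\ge1\}}\frac{u(x)v(y)}{|x-y|^N}\,dx\,dy+\rho_N\int_{\R^N}uv\,dx .
\end{align*}
The space $\mH(\Omega)$ consists of all $u\in L^2(\Omega)$ with $\|u\|^2:=\cE(u,u)<\infty$. It contains $\cH^s_0(\Omega)$, since $\|u\|_s^2$ is a positive multiple of $\iint|u(x)-u(y)|^2|x-y|^{-N-2s}\,dx\,dy$. Directly from the definitions,
\begin{align}\label{compare}
|\cE_L(u,v)-\cE(u,v)|\le(c_N|\Omega|+|\rho_N|)\,|u|_2|v|_2 .
\end{align}

We quote three facts from the linear theory, all of which are also used in \cite{HS22}.\footnote{They are stated in \cite{CW19} for domains, but connectedness is irrelevant. Facts (F1) and (F3) are inherited from a ball containing $\Omega$, and (F2) can be applied on each of the finitely many components of $\Omega$, which lie at positive distance from one another.}
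\begin{itemize}
\item[(F1)] $(\mH(\Omega),\cE)$ is a Hilbert space, compactly embedded in $L^2(\Omega)$; see \cite[Theorem 2.1]{CdP18} and \cite[Section 3]{CW19}.
\item[(F2)] $C^\infty_c(\Omega)$ is dense in $\mH(\Omega)$; see \cite[Theorem 3.1]{CW19}.
\item[(F3)] By \cite[Theorem 1.1 and Section 3]{CW19}, all $u,v\in C^\infty_c(\Omega)$ satisfy
\begin{align}\label{symbol}
\cE_L(u,v)=\int_{\R^N}\ln(|\xi|^2)\,\widehat u\,\overline{\widehat v}\,d\xi .
\end{align}
\end{itemize}

Both sides of \eqref{symbol} are continuous bilinear forms on $\mH(\Omega)$. For the left side this follows from \eqref{compare} and (F1). For the right side, \eqref{low} and (F3) give $\int|\ln(|\xi|^2)||\widehat u|^2\,d\xi\le\cE_L(u,u)+2K|u|_2^2\le C\|u\|^2$ on $C^\infty_c(\Omega)$, and this bound extends to $\mH(\Omega)$ by (F2) and Fatou's lemma. So \eqref{symbol} holds for all $u,v\in\mH(\Omega)$. Since $\ln r\le(r^s-1)/s$ for $r>0$, we deduce that
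\begin{align}\label{convex}
\cE_L(u,u)\le\frac{\|u\|_s^2-|u|_2^2}{s}\qquad\text{for }u\in\cH^s_0(\Omega).
\end{align}

A function $u\in\mH(\Omega)$ solves \eqref{P0} if, for all $v\in\mH(\Omega)$, the function $uv\ln|u|$ is integrable and $\cE_L(u,v)=\mu\int_\Omega uv\ln|u|\,dx$. The energy and the Nehari manifold are
\begin{align*}
J_0(u)&:=\frac12\cE_L(u,u)-\frac\mu4\int_\Omega u^2\big(\ln(u^2)-1\big)\,dx,\\
\cN_0&:=\Big\{u\in\mH(\Omega)\setminus\{0\}:\ \cE_L(u,u)=\mu\int_\Omega u^2\ln|u|\,dx\Big\}.
\end{align*}
These integrals exist in $(-\infty,\infty]$ because $a^2\ln|a|\ge-1$, and \eqref{LS} will show that they are finite. A \emph{least-energy solution} of \eqref{P0} is a solution in $\cN_0$ that minimizes $J_0$ on $\cN_0$. Observe that
\begin{align}\label{J0}
J_0(u)=\frac\mu4|u|_2^2\qquad\text{for }u\in\cN_0 .
\end{align}

\section{An auxiliary expansion}\label{sec:aux}

The following lemma expands both sides of \eqref{Ps} to first order. We apply it once to a fixed test function and once to the solutions $u_k$.

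\begin{lemma}\label{lem:exp}
Let $v_k\in\cH^{s_k}_0(\Omega)$ and $v\in\mH(\Omega)$ be such that $v_k\to v$ in $L^2(\Omega)$ and a.e. Then, for each $\varphi\in C^\infty_c(\Omega)$,
\begin{align}
\cE_{s_k}(v_k,\varphi)&=\int_\Omega v_k\varphi\,dx+s_k\,\cE_L(v,\varphi)+o(s_k),\label{exp1}\\
\int_\Omega|v_k|^{p_k-2}v_k\varphi\,dx&=\int_\Omega v_k\varphi\,dx+s_k\,\mu\int_\Omega v\varphi\ln|v|\,dx+o(s_k).\label{exp2}
\end{align}
\end{lemma}

\begin{proof}
For $r,t>0$ let $\ell_t(r):=\frac{r^t-1}{t}=\ln r\int_0^1r^{t\tau}\,d\tau$. Then $\ell_t\to\ln$ locally uniformly in $(0,\infty)$ as $t\to0^+$, and
\begin{align}\label{ell}
|\ell_t(r)|\le(1+\sqrt r\,)\,|\ln r|\qquad\text{for }0<t\le\tfrac12 .
\end{align}
As $\widehat\varphi$ is a Schwartz function, dominated convergence gives $\ell_{s_k}(|\xi|^2)\widehat\varphi\to\ln(|\xi|^2)\widehat\varphi$ in $L^2(\R^N)$. Pairing this with $\widehat v_k\to\widehat v$ and using \eqref{symbol}, we get \eqref{exp1}.

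Next, $|v_k|^{p_k-2}v_k=v_k+(p_k-2)g_k$ with $g_k:=v_k\,\ell_{p_k-2}(|v_k|)$. We have $g_k\to v\ln|v|$ a.e., where \eqref{ell} is used on the set $\{v=0\}$. Also by \eqref{ell}, $|g_k|\le C(1+v_k^2)$ for large $k$, and these majorants converge a.e. and in $L^1(\Omega)$. The generalized dominated convergence theorem yields $g_k\to v\ln|v|$ in $L^1(\Omega)$. Since $p_k-2=\mu s_k+o(s_k)$, this proves \eqref{exp2}.
\end{proof}

\section{Uniform bounds on the Nehari manifolds}\label{sec:bounds}

We first bound the least-energy solutions by comparison with a test function.

\begin{lemma}\label{lem:upper}
Let $u_k$ be as in Theorem~\ref{main}. For every $\varphi\in C^\infty_c(\Omega)\setminus\{0\}$,
\begin{align*}
\limsup_{k\to\infty}\|u_k\|_{s_k}\le|\varphi|_2\,e^{Q(\varphi)/\mu},\qquad\text{where}\quad Q(\varphi):=\frac{\cE_L(\varphi,\varphi)-\mu\int_\Omega\varphi^2\ln|\varphi|\,dx}{|\varphi|_2^2}.
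\end{align*}
\end{lemma}

\begin{proof}
Let $t_k>0$ be the number for which $t_k\varphi\in\cN_k$. By Lemma~\ref{lem:exp} with $v_k=v=\varphi$,
\begin{align*}
t_k^{\,p_k-2}=\frac{\|\varphi\|_{s_k}^2}{|\varphi|_{p_k}^{p_k}}=1+s_kQ(\varphi)+o(s_k),
\end{align*}
so $\ln t_k\to Q(\varphi)/\mu$. It remains to note that $\|u_k\|_{s_k}\le t_k\|\varphi\|_{s_k}$ by minimality, and that $\|\varphi\|_{s_k}\to|\varphi|_2$ by \eqref{exp1}.
\end{proof}

The next proposition is the central step of the proof.

\begin{proposition}\label{prop}
Let $u_k\in\cN_k$ be any sequence with $\sup_k\|u_k\|_{s_k}<\infty$. Then
\begin{align*}
\liminf_{k\to\infty}\|u_k\|_{s_k}>0,\qquad\|u_k\|_{s_k}^2-|u_k|_2^2=O(s_k),\qquad\text{and}\qquad\sup_k\|u_k\|<\infty .
\end{align*}
\end{proposition}

\begin{proof}
We take $k$ large and omit it from the notation. Set
\begin{align*}
\eps:=1-\frac2p,\qquad v:=\frac{u}{|u|_2},\qquad w(\xi):=\max\{1,|\xi|\},\qquad X:=\int_{\R^N}w^{2s}|\widehat v|^2\,d\xi .
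\end{align*}
Then $\eps/s\to\mu/2$ and $1\le X<\infty$. The difference $w^{2s}-|\xi|^{2s}$ vanishes for $|\xi|\ge1$ and lies between $0$ and $s|\ln(|\xi|^2)|$ for $|\xi|<1$. Hence, by \eqref{low},
\begin{align}\label{X}
(1-Ks)X\le X-Ks\le\|v\|_s^2\le X .
\end{align}

Since $\mu<\frac4N$, we can fix $\theta\in(\frac{N\mu}4,1)$. Then $2\theta s/\eps\to4\theta/\mu>N$, so $\int_{\R^N}w^{-2\theta s/\eps}\,d\xi\le A$ for a constant $A$ independent of $k$. Write
\begin{align*}
|\widehat v|=|\widehat v|^{1-\theta}\cdot\big(w^s|\widehat v|\big)^\theta\cdot w^{-\theta s},\qquad\frac1{p'}=\frac{1-\theta}2+\frac\theta2+\frac\eps2 .
\end{align*}
By \eqref{HY}, H\"older's inequality with exponents $\frac2{1-\theta}$, $\frac2\theta$, $\frac2\eps$, and $|\widehat v|_2=1$,
\begin{align}\label{GN}
|v|_p^2\le|\widehat v|_{p'}^2\le X^\theta A^\eps .
\end{align}
On the other hand, the Nehari identity $|u|_p^p=\|u\|_s^2$ gives
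\begin{align}\label{quot}
\frac{\|v\|_s^2}{|v|_p^2}=\frac{\|u\|_s^2}{|u|_p^2}=\|u\|_s^{2\eps}.
\end{align}
Together, \eqref{X}, \eqref{GN}, and \eqref{quot} show that $(1-Ks)X\le(A\|u\|_s^2)^\eps X^\theta$. Taking logarithms, we find, as soon as $Ks\le\frac12$,
\begin{align}\label{key}
0\le(1-\theta)\ln X\le\eps\ln\big(A\|u\|_s^2\big)+2Ks .
\end{align}

All three claims follow from \eqref{key}. Its right side is nonnegative, so $\ln(A\|u\|_s^2)\ge-2Ks/\eps\to-4K/\mu$, which is the first claim. Its right side is also at most $Cs$, because $\|u\|_s$ is bounded. Thus $X=1+O(s)$, and $\|v\|_s^2=1+O(s)$ by \eqref{X}. Therefore
\begin{align*}
|u|_2^2=\frac{\|u\|_s^2}{\|v\|_s^2}=\|u\|_s^2+O(s),
\end{align*}
which is the second claim. In particular, $|u|_2$ is bounded, and $\cE_L(u,u)$ is bounded above by \eqref{convex}. The third claim now follows from \eqref{compare}.
\end{proof}

\section{Convergence of least-energy solutions}\label{sec:conv}

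\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lem:upper}, Proposition~\ref{prop} applies to $(u_k)$. By (F1), there is $u_0\in\mH(\Omega)$ such that, along a subsequence, $u_k\to u_0$ weakly in $\mH(\Omega)$, strongly in $L^2(\R^N)$, and a.e. The first two claims of Proposition~\ref{prop} give
\begin{align}\label{norm}
|u_0|_2=\lim_{k\to\infty}\|u_k\|_{s_k}>0 .
\end{align}

\emph{Step 1: inequality \eqref{LS} holds.} For $v\in C^\infty_c(\Omega)\setminus\{0\}$, Lemma~\ref{lem:upper} and \eqref{norm} give $|u_0|_2\le|v|_2e^{Q(v)/\mu}$, which is \eqref{LS} after taking logarithms. For general $v\in\mH(\Omega)$, use (F2) to choose $\varphi_n\in C^\infty_c(\Omega)$ with $\varphi_n\to v$ in $\mH(\Omega)$ and a.e. The right side of \eqref{LS} is continuous on $\mH(\Omega)$. On the left side Fatou's lemma applies, since $\varphi_n^2\ln|\varphi_n|\ge-1$ and $|\Omega|<\infty$. This proves \eqref{LS}. As a consequence, with $\ln^+:=\max\{\ln,0\}$, the quantity
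\begin{align*}
\Phi(v):=\int_\Omega v^2\ln^+|v|\,dx\le|\Omega|+\int_\Omega v^2\ln|v|\,dx
\end{align*}
is bounded on bounded subsets of $\mH(\Omega)$.

\smallskip
\emph{Step 2: $u_0$ solves \eqref{P0}.} Apply Lemma~\ref{lem:exp} with $v_k=u_k$ and $v=u_0$. The left sides of \eqref{exp1} and \eqref{exp2} agree because $u_k$ is a solution. Hence
\begin{align}\label{weak}
\cE_L(u_0,\varphi)=\mu\int_\Omega u_0\varphi\ln|u_0|\,dx
\end{align}
for all $\varphi\in C^\infty_c(\Omega)$. For $a,b\in\R$ we have $|ab\ln|a||\le|b|$ if $|a|\le1$, and otherwise $|ab\ln|a||\le c^2\ln c$ with $c:=\max\{|a|,|b|\}$. Therefore
\begin{align*}
\int_\Omega\big|u_0\varphi\ln|u_0|\big|\,dx\le|\varphi|_1+\Phi(u_0)+\Phi(\varphi)\qquad\text{for all }\varphi\in\mH(\Omega).
\end{align*}
By Step 1, the right side of \eqref{weak} is thus a linear functional of $\varphi\in\mH(\Omega)$ that is bounded on the unit ball. By (F2), \eqref{weak} holds for all $\varphi\in\mH(\Omega)$. So $u_0$ is a solution, and the choice $\varphi=u_0$ shows that $u_0\in\cN_0$.

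\smallskip
\emph{Step 3: $u_0$ has least energy.} For $v\in\cN_0$, inequality \eqref{LS} reduces to $|v|_2\ge|u_0|_2$. By \eqref{J0}, $u_0$ minimizes $J_0$ on $\cN_0$. Moreover, by \eqref{Jk}, \eqref{hyp}, and \eqref{norm},
\begin{align*}
\frac{J_k(u_k)}{s_k}=\frac{p_k-2}{2p_ks_k}\,\|u_k\|_{s_k}^2\to\frac\mu4|u_0|_2^2=J_0(u_0)>0 .
\end{align*}
This proves \eqref{energies} along the subsequence. The argument can be started from any subsequence of $(u_k)$, and the value $|u_0|_2=\min_{v\in\cN_0}|v|_2$ is always the same. Hence \eqref{energies} holds along the whole sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $s\in(0,\frac14)$, the exponent $p=2+\mu s$ lies in $(2,2^*_s)$, so $\cH^s_0(\Omega)$ embeds compactly in $L^p(\Omega)$ \cite[Corollary 7.2]{DPV12}. The quotient $\|u\|_s^2/|u|_p^2$ therefore has a minimizer. Its positive multiple on the Nehari manifold solves \eqref{Ps}, and has least energy by \eqref{quot}. Now apply Theorem~\ref{main} along any sequence $s_k\to0$.
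\end{proof}

\section{Closing remarks}\label{sec:rmk}

\begin{remark}[Role of the hypotheses]
In the proof of Theorem~\ref{main}, the condition $\mu<\frac4N$ is used only once, to find $\theta<1$ such that $|\xi|^{-4\theta/\mu}$ is integrable at infinity. The value of $A$ does not matter, since $A$ enters \eqref{GN} raised to the power $\eps=O(s)$. This is why sharp constants can be avoided. The Lipschitz regularity of $\Omega$ is used only through (F2).
\end{remark}

\begin{remark}[Solutions of higher energy]
Proposition~\ref{prop} does not require minimality. Step 2 uses it only through the bound on $\Phi$, which is a property of the space $\mH(\Omega)$. Consequently, under \eqref{hyp}, every sequence of nontrivial solutions $u_k$ with $J_k(u_k)=O(s_k)$ has a subsequence that converges in $L^2(\R^N)$ to a nontrivial solution of \eqref{P0}. The limit is nonnegative if the $u_k$ are.
\end{remark}

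\end{document}
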